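\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Convergence and divergence of algorithms unzipping Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
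\maketitle

\begin{abstract}
To test whether a random curve is a Schramm--Loewner evolution (SLE), one computes its driving function from finitely many of its points. The usual method, due to K\"uhnau and Marshall, maps the points to the real line one at a time along elementary slits. Marshall and Rohde proved convergence for geodesic slits and well placed points, and left open the versions with straight slits and circular arcs. In this paper we show that these two versions do not converge in general: for a generic simple curve and arbitrarily fine samples, they produce curves that stray a fixed distance from it. In contrast, the cruder version with vertical slits converges for every Loewner curve and every sample, with an explicit rate. In particular it recovers the Brownian motion behind SLE$_\ka$ for every $\ka$. We also show that every Jordan curve has samples along which the straight slit version converges.
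\end{abstract}

\section{Introduction}

The Loewner equation encodes a curve growing in the upper half plane by a real function of time, its driving function. The curve driven by $\sqrt\ka$ times a Brownian motion is SLE$_\ka$. Numerically, one passes between the two descriptions by composing explicit slit maps. For the passage from the driving function to the curve, Tran \cite{T} proved that this procedure converges to SLE$_\ka$ when $\ka\ne8$. We study the opposite passage, in which finitely many points of a curve are given and the conformal map and the driving function are wanted. This is how curves from physics are tested for being SLE \cite{BBCF}, \cite{K08}. It is also a standard method of numerical conformal mapping \cite{MR}.

The method was found by K\"uhnau \cite{Ku} and by Marshall in the early 1980s. Once $k$ points have been mapped to the real line, the image of the next point is joined to the real line by a slit, and the slit is removed by a conformal map. In the three versions described in \cite{MR}, the slit starts at the image of the previous point. It is a hyperbolic geodesic in the \emph{geodesic algorithm}, a tilted segment in the \emph{slit algorithm}, and a circular arc through two new points in the \emph{zipper algorithm}. A fourth version, described by Kennedy \cite{K08}, \cite{K09}, simply drops a \emph{vertical slit} from the new point.

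Marshall and Rohde \cite{MR} proved that the geodesic algorithm converges when the points are the contact points of a chain of discs, or are suitably spaced on a $C^1$ curve or on a quasicircle with small constant; see also \cite{M}. They left open the convergence of the slit and zipper algorithms. Margarint and Mesikepp \cite[Section 4.3]{MM} record that the geodesic version is the only one with a convergence proof. These results do not apply to an arbitrary sample of a fractal curve, which is what one has in an SLE test. We ask what happens when nothing is assumed except that the sample is fine. We will prove:

\begin{theorem}\label{t:vertical}
The vertical slit algorithm converges for every curve generating a Loewner chain and every sequence of samples whose mesh tends to $0$. The computed hulls converge in the Carath\'eodory sense, the computed driving functions converge in $L^2$, and suitable moving averages of them converge uniformly. For each $\ka\ge0$, this applies almost surely to SLE$_\ka$.
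\end{theorem}

\begin{theorem}\label{t:jordan}
(a) There is a Jordan curve $\Gamma$ on which both the slit algorithm and the zipper algorithm diverge. For each of them there are samples of $\Gamma$, with mesh tending to $0$, for which the computed curves do not converge to $\Gamma$ in the Hausdorff metric, and the computed conformal maps onto one of the two sides do not converge locally uniformly to the true one.

(b) Every Jordan curve has a sequence of samples, with mesh tending to $0$, along which the slit algorithm converges in both senses.
\end{theorem}

Theorem \ref{t:vertical} follows from a deterministic estimate with an explicit rate, Theorem \ref{t:box}. Part (a) of Theorem \ref{t:jordan} follows from Theorem \ref{t:generic}, which says that divergence is typical in the sense of Baire category, even for equally spaced parameter values. We do not decide whether tilted slits converge on samples of SLE, and we do not claim that the step function computed with vertical slits converges uniformly before it is averaged.

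Our condition for convergence resembles a step in Tran's proof. He places the tip of each elementary slit in a box whose size is comparable, up to subpower factors, to the height of the tip, and applies the distortion theorem in that box. In \cite{T} the box comes from the regularity of the driving function. Here the driving function is the unknown, and it is the choice of slit that decides whether there is a box. We show that any algorithm whose slits stay in such boxes converges, with no regularity assumption at all. Tilted slits can leave the box by running along the boundary, and we use this to make the algorithm thicken the curve. The geometric lemma behind the first statement (Lemma \ref{l:box}) is a form of the known separation property of hyperbolic geodesics, see \cite{BHK}. Describing the convergence of Loewner chains with step driving functions through their behavior at $\infty$ goes back to Bauer \cite{Bauer}.

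Section \ref{s:background} recalls the Loewner equation, defines the algorithms and states the main results. The convergence statements are proved in Section \ref{s:conv} and the divergence statement in Section \ref{s:div}. Section \ref{s:app} treats variants, the speed of convergence for SLE, and Jordan domains.

\section{Loewner equation, algorithms, main results}\label{s:background}

\subsection{Loewner equation}

A \emph{hull} is a bounded, relatively closed set $K\subset\HH$ such that $\HH\setminus K$ is simply connected. We write $g_K$ for the conformal map of $\HH\setminus K$ onto $\HH$ with $g_K(z)-z\to0$ at $\infty$. If $K\subset B(0,R)$, then $g_K$ extends by reflection to $|z|>R$, and $|g_K(z)-z|\le3R$ on $\HH\setminus K$. The height $\I g_K(z)$ decreases as $K$ increases. For these facts and those below, see \cite[Chapters 3 and 4]{L}.

For a piecewise continuous real function $\la$ on $[0,T]$, the solution of
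\[
\partial_tg_t(z)=\frac2{g_t(z)-\la(t)},\qquad g_0(z)=z,
\]
is $g_t=g_{K_t}$ for an increasing family of hulls. Expanding the equation at $\infty$ gives
\begin{equation}\label{e:laurent}
g_t(z)=z+\frac{2t}z+\frac2{z^2}\int_0^t\la\,ds+\frac2{z^3}\Big(\int_0^t\la^2\,ds-t^2\Big)+O(z^{-4}).
\end{equation}
If $K_T\subset B(0,R)$, then $T\le R^2/2$ and $|\la|\le4R$. A \emph{Loewner curve} is a continuous $\g:[0,T]\to\overline\HH$ with $\g(0)=0$ such that, for some continuous $\la$ and all $t$, $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\g[0,t]$. A \emph{slit} is a simple arc that starts on $\RR$ and otherwise lies in $\HH$. After reparametrization and translation, every slit is a Loewner curve.

For a connected compact set $E\subset\overline\HH$ containing $0$, its \emph{filled neighborhood} $F_\rho(E)$ is the complement in $\HH$ of the unbounded component of $\{z\in\HH:\dist(z,E)>\rho\}$. It is a hull.

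\subsection{Algorithms unzipping a curve}\label{s:alg}

A \emph{sample} of a curve $\g$ consists of the points $z_k=\g(t_k)$, where $0=t_0<\dots<t_n$ is a partition of its parameter interval. Its \emph{mesh} is
\[
h=\max_k\diam\g[t_k,t_{k+1}].
\]
The algorithms build hulls $\emptyset=L_0\subset L_1\subset\cdots$, with maps $\tg_k=g_{L_k}$. If $z_{k+1}\in\HH\setminus L_k$, one chooses a slit $\sigma_k$ ending at $w_k=\tg_k(z_{k+1})$ and puts
\[
L_{k+1}=L_k\cup\tg_k^{-1}(\sigma_k\cap\HH).
\]
Otherwise the point is skipped and $L_{k+1}=L_k$. Joining the driving functions of the slits gives the \emph{computed driving function} $\tl$. It generates $L_k$ at a time that we call $\tau_k$. We set $\tl=0$ after time $\tau_n$.

For \emph{vertical slits}, $\sigma_k=[\R w_k,w_k]$. Then $\tau_{k+1}-\tau_k=(\I w_k)^2/4$, and $\tl=\R w_k$ between these two times.

For \emph{tilted slits}, $\sigma_k=[\xi_k,w_k]$, where $\xi_k=\tg_k(z_k)\in\RR$. For \emph{circular slits}, a step uses two new points, and the slit is the arc of a circle or line from $\xi_k$ through the image of the first point to the image of the second. In both cases the computed hull is a simple curve. We call these two algorithms \emph{defined} on a sample if no point lies on $\RR$ or on the curve computed before it, and every arc is a slit not tangent to $\RR$. This is an open condition on the points, and the computed arcs depend continuously on them.

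We need the formula for a tilted slit $[x,w]$. Let $\pi\al=\arg(w-x)$, and put
\[
W=\frac{|w-x|}{\al^\al(1-\al)^{1-\al}},\qquad p=x-\al W,\qquad q=x+(1-\al)W.
\]
Then the inverse of $g_{[x,w]}$ is
\begin{equation}\label{e:slit}
S(u)=x+(u-p)^{1-\al}(u-q)^\al,
\end{equation}
and
\begin{equation}\label{e:points}
S(p)=S(q)=x,\qquad S\big(x+(1-2\al)W\big)=w.
\end{equation}
The map $S$ takes $(-\infty,p]$ onto $(-\infty,x]$, with $S'\ge1$ there. For real $m\le x$, $S^{-1}(m)$ means the preimage in $(-\infty,p]$. Thus
\begin{equation}\label{e:lip}
|S^{-1}(m)-p|\le x-m.
\end{equation}

For a sample $z_0,\dots,z_n$ of a Jordan curve, the slit algorithm of \cite{MR} first draws the segment $[z_0,z_1]$ and maps its complement onto $\HH$ by
\begin{equation}\label{e:open}
\varphi(z)=i\sqrt{(z-z_1)/(z-z_0)}.
\end{equation}
It then uses tilted slits, and closes the curve with the hyperbolic geodesic from $z_n$ to $z_0$. The zipper algorithm starts with the circular arc through $z_0,z_1,z_2$, and then uses circular slits.

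\subsection{Main results}

For $w\in\HH$ and $a\ge1$, define the box
\[
Q_a(w)=\{u\in\HH:\ |\R(u-w)|\le a\I w,\ \ \I u\le a\I w\}.
\]
A run of an algorithm is \emph{$a$-boxed} if $\sigma_k\cap\HH\subset Q_a(w_k)$ at each step. Vertical slits are always $1$-boxed. We write $\osc(\la;\Delta)=\sup_{|s-t|\le\Delta}|\la(s)-\la(t)|$.

\begin{theorem}\label{t:box}
Let $\g:[0,T]\to B(0,R)$ be a Loewner curve with driving function $\la$. Consider an $a$-boxed run on a sample of mesh $h$, and suppose that $\dt:=a\sqrt h\le1$. There are an absolute constant $C_0$ and a constant $c$, depending only on $R$, such that the following hold.
\begin{enumerate}
\item[(i)] $L_k\subset M_k:=F_{C_0a^2h}(\g[0,t_k])$ for all $k$.
\item[(ii)] $|\tau_k-t_k|\le c\dt$, and $|\I\tg_k-\I g_{t_k}|\le c\dt$ on $\HH\setminus M_k$.
\item[(iii)] For $0<\Delta\le T$,
\[
\int_0^T(\tl-\la)^2\,dt\le c\Big(\osc(\la;\Delta)^2+\frac\dt\Delta\Big).
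\]
If $J\subset[0,T]$ is an interval of length $\Delta$ and $t\in J$, then
\[
\Big|\frac1\Delta\int_J\tl\,ds-\la(t)\Big|\le\osc(\la;\Delta)+\frac{c\dt}\Delta.
\]
\end{enumerate}
\end{theorem}

Let $\X$ be the space of injective continuous maps $\eta:[0,1]\to\HH\cup\{0\}$ with $\eta(0)=0$, with the sup-norm. It is a $G_\dt$ subset of a separable Banach space, hence a Baire space.

\begin{theorem}\label{t:generic}
The following holds for all $\eta$ in a residual subset of $\X$, both for tilted slits and for circular slits. There is a compact set in $\HH\setminus\eta[0,1]$ such that, for infinitely many $n$, the algorithm is defined on the sample $\eta(k/n)$, $0\le k\le n$, and the computed curve meets this set.
\end{theorem}

Good samples also exist, and we use them in the proof of Theorem \ref{t:generic}.

\begin{proposition}\label{p:adapt}
Let $\eta\in\X$, $0<s<1$ and $\e>0$. There are $0=t_0<\dots<t_N<1$, with gaps at most $\e$ and $s\le t_N\le s+\e$, such that the tilted slit algorithm is defined on the points $\eta(t_k)$. The computed curve $L_N$ lies within distance $\e$ of $\eta[0,t_N]$ and does not meet $\eta(t_N,1]$.
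\end{proposition}

From now on $C$ denotes absolute constants, which may change from line to line. Besides the Koebe distortion theorems and the Carath\'eodory kernel theorem, we use three classical estimates.

\begin{lemma}[Beurling; {\cite[Section 3.8]{L}}]\label{l:beurling}
(a) Let $D\ne\mathbb C$ be a simply connected domain. Brownian motion from $z\in D$ reaches distance $r$ from $z$ before leaving $D$ with probability at most $C(\dist(z,\partial D)/r)^{1/2}$.

(b) Let $K\subset B(0,R)$ be a hull, and let $E$ be a curve in $B(0,R)\cap(\HH\setminus K)$ with one end tending to a point of $K\cup\RR$. Then $\diam g_K(E)\le C(R\diam E)^{1/2}$. In particular, $\I g_K(z)\le C(R\dist(z,K\cup\RR))^{1/2}$ for $z\in B(0,R)\cap(\HH\setminus K)$.
\end{lemma}

\begin{lemma}[Wolff; {\cite[Proposition 2.2]{P}}]\label{l:wolff}
Let $x\in\RR$, let $f$ map $\HH\cap B(x,1)$ conformally into a disc of radius $R$, and let $0<r_0<1$. For some $r\in[r_0,\sqrt{r_0}]$, the image of $\HH\cap\partial B(x,r)$ has length at most $CR\,(\log(1/r_0))^{-1/2}$.
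\end{lemma}

\begin{lemma}[Gehring--Hayman; {\cite[Theorem 4.20]{P}}]\label{l:GH}
Let $f$ map $\HH$ conformally into $\mathbb C$. If a hyperbolic geodesic $E$ and a simple arc $E'$ in $\HH$ have the same endpoints in $\overline\HH\cup\{\infty\}$, then $\diam f(E)\le C\diam f(E')$.
\end{lemma}

\section{Proofs of Theorem \ref{t:box} and Proposition \ref{p:adapt}}\label{s:conv}

\subsection{Heuristic argument}

Each step of the algorithm works in a domain that already contains the errors of all earlier steps. An estimate of the new error in terms of the old ones would lose a constant factor each time, so we avoid such an estimate.

The point $z_{k+1}$ is within $h$ of the computed boundary, because $z_k$ lies on it. The distortion theorem then gives a crosscut of size $O(h)$, near $z_{k+1}$, that cuts off the whole box around $w_k$. The new piece of hull may be long, but it is hidden behind this crosscut. Hence it stays in one fixed filled neighborhood of the curve, whatever happened before. The true hull and the computed hull both nearly fill this neighborhood. So their maps are close at $\infty$, and by (\ref{e:laurent}) the integrals of $\la$ and of $\la^2$ are nearly correct. Together these two facts force convergence in $L^2$.

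\subsection{Proof of Theorem \ref{t:box}}

We say that a path $\beta$ \emph{separates} $A\subset\HH$ from $\infty$ if $A$ does not meet the unbounded component of $\HH\setminus\beta$.

\begin{lemma}\label{l:box}
There is an absolute constant $C_0\ge1$ with the following property. Let $f$ map $\HH$ conformally into $\mathbb C$, let $w\in\HH$ and $a\ge1$, and put $d=\dist(f(w),\partial f(\HH))$. Then there is a path $\beta$ in $\HH$, with both ends on $\RR$, that separates $Q_a(w)$ from $\infty$ and satisfies $f(\beta)\subset B(f(w),C_0a^2d)$.
\end{lemma}

\begin{proof}
Write $w=x+iy$ and $w'=x+2ayi$. By the Koebe theorems, $y|f'(w)|\le2d$, and $|f'(x+iv)|\le(v/y)|f'(w)|$ for $v\ge y$. Therefore
\[
|f(w')-f(w)|\le4a^2d,\qquad\dist(f(w'),\partial f(\HH))\le5a^2d.
\]
Brownian motion from $w'$ leaves $\HH$ to the left of $Q_a(w)$, without touching the box, with a probability $p_0>0$. By scaling, $p_0$ is an absolute constant. By conformal invariance and Lemma \ref{l:beurling}(a), there is an absolute constant $C_1$ such that the image of the motion under $f$ leaves $B(f(w'),C_1a^2d)$ with probability less than $p_0$. So some path from $w'$ to the left of the box avoids the box and has its image in this disc. The same holds on the right. Let $\beta$ be the union of the two paths.
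\end{proof}

\begin{lemma}\label{l:fill}
Let $L\subset F_\rho(E)$ be a hull, let $E'\supset E$, and let $z\in E'$. If $\beta$ separates $A$ from $\infty$ and $g_L^{-1}(\beta)\subset B(z,\rho)$, then $L\cup g_L^{-1}(A)\subset F_\rho(E')$.
\end{lemma}

\begin{proof}
The set $U=\HH\setminus F_\rho(E')$ is connected and unbounded, and it avoids $L$ and $B(z,\rho)$. So $g_L(U)$ lies in the unbounded component of $\HH\setminus\beta$, and does not meet $A$.
\end{proof}

{\bf The computed hulls.} Put $\rho=C_0a^2h$. Every $z_j$ with $j\le k$ lies in $L_k\cup\RR$. So if $z_{k+1}$ is not skipped, its distance to the boundary of $\HH\setminus L_k$ is at most $h$. Apply Lemma \ref{l:box} to $\tg_k^{-1}$ and $w_k$, and then Lemma \ref{l:fill} with $z=z_{k+1}$. This shows that $L_k\subset M_k$ implies $L_{k+1}\subset M_{k+1}$, and (i) follows.

\medskip
{\bf The computed maps.} Below, the constants $c$ depend only on $R$. The hull $M_k$ lies in $B(0,R')$, where $R'=R+C_0$. Let $K$ be one of the hulls $L_k$, $K_{t_k}$ or, if $k<n$, $K_{t_{k+1}}$. Then $K\subset M_k$; for the last choice we use $\rho\ge h$. Every point of $\HH\cap\partial M_k$ is within $\rho$ of $\g[0,t_k]$, hence within $2\rho$ of $K\cup\RR$. By Lemma \ref{l:beurling}(b), the harmonic function $\I(g_K-g_{M_k})$ has boundary values between $0$ and $c\dt$ on $\HH\setminus M_k$. It tends to $0$ at $\infty$. Hence
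\begin{equation}\label{e:height}
0\le\I(g_K-g_{M_k})\le c\dt\quad\text{on }\HH\setminus M_k.
\end{equation}
This gives the second statement of (ii).

By reflection, $g_K-g_{M_k}=\sum_{j\ge1}b_jz^{-j}$ for $|z|>R'$, with real $b_j$. Taking Fourier coefficients of the imaginary part on $|z|=2R'$ gives $|b_j|\le c\dt$ for $j=1,2,3$. So the first three Laurent coefficients for the different choices of $K$ agree up to $c\dt$. By (\ref{e:laurent}),
\[
|\tau_k-t_k|\le c\dt,\qquad t_{k+1}-t_k\le c\dt,\qquad\Big|\int_0^{\tau_k}\tl^j\,ds-\int_0^{t_k}\la^j\,ds\Big|\le c\dt\quad(j=1,2).
\]
This completes (ii).

\medskip
{\bf End of the proof of Theorem \ref{t:box}.} Both $\la$ and $\tl$ are bounded by $4R'$. So the last display implies, for every interval $J\subset[0,T]$,
\begin{equation}\label{e:moments}
\Big|\int_J(\tl-\la)\,ds\Big|+\Big|\int_J(\tl^2-\la^2)\,ds\Big|\le c\dt.
\end{equation}
The estimate for averages in (iii) is immediate. Now let $J$ have length at most $\Delta$, and let $\ell$ be a value of $\la$ on $J$. Expanding the square and using (\ref{e:moments}),
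\[
\int_J(\tl-\ell)^2\,ds\le\int_J(\la-\ell)^2\,ds+c\dt\le\Delta\osc(\la;\Delta)^2+c\dt.
\]
Therefore $\int_J(\tl-\la)^2\,ds\le4\Delta\osc(\la;\Delta)^2+c\dt$. Summing over at most $2T/\Delta$ intervals proves (iii).\qed

\subsection{Proof of Proposition \ref{p:adapt}}

Write $M(t,\rho)=F_\rho(\eta[0,t])$. Every point of $\overline\HH\setminus\eta[0,t]$ can be joined to $\infty$ through $\HH\setminus\eta[0,t]$. By compactness, $M(t,\rho)$ lies within distance $o(1)$ of $\eta[0,t]$ as $\rho\to0$, uniformly in $t$. Since $\eta$ is simple, we can fix $\rho>0$ so small that:
\begin{itemize}
\item $M(t,\rho)$ lies within $\e$ of $\eta[0,t]$ for all $t$;
\item $\dist(\eta(t'),M(t,\rho)\cup\RR)>\rho$ whenever $t'\ge t+\e$;
\item $\eta(1)\notin M(s,\rho)$.
\end{itemize}
Let $y_0=\I g_{M(s,\rho)}(\eta(1))>0$. By Lemma \ref{l:wolff}, we can fix $r_0<\min(1,y_0^2)$ with the following property. For every slit $L\subset M(s,\rho)$ starting at $0$, with tip mapped to $\xi$, some semicircle about $\xi$ of radius in $[r_0,\sqrt{r_0}]$ has an image under $g_L^{-1}$ of length less than $\rho$. We include the case $L=\emptyset$, $\xi=0$.

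Suppose that $t_k<s$, that $L_k\subset M(t_k,\rho)$, and that $L_k$ does not meet $\eta(t_k,1]$. Let $\beta$ be such a semicircle about $\xi_k$. The curve $\tg_k(\eta(t_k,1])$ starts at $\xi_k$. It ends at height at least $y_0$, hence outside $\beta$. Let $t_{k+1}<1$ be the last time at which it meets $\beta$.

The new slit is a radius of $\beta$, so $L_{k+1}$ does not meet $\eta(t_{k+1},1]$. Since $\tg_k^{-1}(\beta)\subset B(z_{k+1},\rho)$, Lemma \ref{l:fill} gives $L_{k+1}\subset M(t_{k+1},\rho)$. The ends of $\tg_k^{-1}(\beta)$ lie on $L_k\cup\RR$, so $t_{k+1}<t_k+\e$ by the second condition on $\rho$.

Finally, $\tg_k(\eta(t_k,t_{k+1}])$ has diameter at least $r_0$. By Lemma \ref{l:beurling}(b) and the uniform continuity of $\eta$, the gap $t_{k+1}-t_k$ is bounded below independently of $k$. So after finitely many steps $t_N\ge s$.\qed

\section{Proof of Theorem \ref{t:generic}}\label{s:div}

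\subsection{Heuristic argument}

A tilted slit that is almost horizontal hardly changes the conformal map. But it carries the tip to a new position on the real line, and it leaves a narrow channel underneath. The mouth of the channel is at the new position, while its far end is at the old tip. So two points that are close in the plane can have distant images.

If the sample steps back slightly after each step forward, such a channel can be extended along the whole curve, with its mouth staying at the left side of the base. At any time the sample can then step into the channel, and the next slit starts from the base and not from the tip. Slits drawn repeatedly from the base open up like a fan, and the hull becomes thick.

We first study the fan, and then show that the true algorithm can imitate it.

\subsection{The fan}

Let $\zeta_0=0$, let $\zeta_1,\dots,\zeta_M\in\HH$, and let $1\le N<M$. The \emph{fan run} on these points is defined as follows. Use tilted slits for $\zeta_1,\dots,\zeta_N$, and put $b_k=\tg_k(0^-)$ for $1\le k\le N$. For $k\ge N$, use the slit $[b_k,\tg_k(\zeta_{k+1})]$, and let $b_{k+1}$ be its parameter $p$ from (\ref{e:slit}). We require $\zeta_{k+1}\notin L_k$ for all $k$.

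Write $f_k=\tg_k^{-1}$, and let $\xi_k$ be the point corresponding to the tip of the latest slit. Then $b_k<\xi_k$. For $k\ge N$, in coordinates centered at $b_k$ and $b_{k+1}$, the map (\ref{e:slit}) becomes $u\mapsto u^{1-\al}(u-W)^\al$.

For $0<\theta<\pi/2$, let
\[
\Sigma_\theta=\{u:\ 1/32\le|u|\le1/4,\ \ \theta/3\le\arg u\le\pi-\theta/2\}.
\]

\begin{lemma}\label{l:fan}
Let $v_1,\dots,v_m\in\HH$ satisfy $|v_j|\ge1$ and $\arg v_j\le\pi-\theta$ for all $j$, and $\arg v_m\ge\theta$. Let $\Phi_0$ be the identity and $\Phi_{j+1}=\Phi_j\circ G_j$, where
\[
G_j(u)=u^{1-\al_j}(u-W_j)^{\al_j}
\]
maps $\HH$ onto $\HH\setminus[0,w_j]$ and $\Phi_j(w_j)=v_{j+1}$. Then $\HH\setminus\Phi_m(\HH)$ meets $\Sigma_\theta$.
\end{lemma}

\begin{proof}
For $u\in\HH$ we have
\begin{equation}\label{e:arg}
\arg G_j(u)=(1-\al_j)\arg u+\al_j\arg(u-W_j),
\end{equation}
and so $\arg u<\arg G_j(u)<\arg u+\pi\al_j$. Since $\arg w_j=\pi\al_j$, it follows that
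\[
\pi\al_j\le\arg v_{j+1}\le\pi-\theta,\qquad\theta\le\arg v_m\le\pi(\al_0+\dots+\al_{m-1}).
\]
Let $k$ be the first index with $\pi(\al_0+\dots+\al_k)\ge\theta$. Then
\begin{equation}\label{e:sum}
\sum_{j<k}\al_j<\frac12,\qquad\prod_{j<k}(1-\al_j)>\frac12.
\end{equation}

Define $R_0=1$ and $R_{j+1}$ by $(2W_j)^{\al_j}R_{j+1}^{1-\al_j}=R_j$. We claim that $|\Phi_j(u)|<1$ for $|u|<R_j$. If this holds for $j$, then $|v_{j+1}|\ge1$ gives $W_j\ge|w_j|\ge R_j$, and hence $R_{j+1}\le R_j\le W_j$. For $|u|<R_{j+1}$ we get $|G_j(u)|\le|u|^{1-\al_j}(2W_j)^{\al_j}<R_j$. So the claim holds for $j+1$.

Let $u_k$ be the point of the slit $[0,w_k]$ with $|u_k|=R_k/16$, and let $u_j=G_j(u_{j+1})$ for $j<k$. Then $u_0=\Phi_k(u_k)\notin\Phi_m(\HH)$. We show that $u_0\in\Sigma_\theta$.

The ratios $s_j=|u_j|/R_j$ satisfy
\[
s_j=s_{j+1}^{1-\al_j}\Big(\frac{|u_{j+1}-W_j|}{2W_j}\Big)^{\al_j}.
\]
If $s_{j+1}\le1/4$, then $|u_{j+1}|\le W_j/4$, and so $4^{-\al_j}s_{j+1}\le s_j\le s_{j+1}^{1-\al_j}$. Starting from $s_k=1/16$ and using (\ref{e:sum}), downward induction gives $1/32\le s_j\le1/4$ for all $j$. In particular $1/32\le|u_0|\le1/4$.

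By (\ref{e:arg}), $\pi-\arg u_j\ge(1-\al_j)(\pi-\arg u_{j+1})$. Since $\pi-\arg u_k\ge\theta$, we get $\pi-\arg u_0\ge\theta/2$. It remains to bound $\arg u_0$ below, and we may assume that $\arg u_0\le\pi/2$. Then $\arg u_j\le\pi/2$ for all $j$. Also $\arg(u_{j+1}-W_j)\ge5\pi/6$, because $|u_{j+1}|\le W_j/4$. So (\ref{e:arg}) gives $\arg u_j\ge\arg u_{j+1}+\pi\al_j/3$, and
\[
\arg u_0\ge\pi\al_k+\frac\pi3\sum_{j<k}\al_j\ge\frac\theta3.\qedhere
\]
\end{proof}

\subsection{Imitating the fan}

\begin{lemma}\label{l:imitate}
Suppose that the final hull of the fan run on $\zeta_1,\dots,\zeta_M$ meets an open set $Z\subset\HH$. Let $\e>0$, and let $0=j_0<\dots<j_M=n$ be integers with gaps at least $3$. Then there are points $z_0=0,z_1,\dots,z_n$ such that:
\begin{enumerate}
\item[(a)] the tilted slit algorithm is defined on them, and its curve meets $Z$;
\item[(b)] $z_{j_k}=\zeta_k$, and for $j_k<j<j_{k+1}$ the point $z_j$ is within $\e$ of $\zeta_k$ or of $\zeta_{k-1}$ (with $\zeta_{-1}=0$).
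\end{enumerate}
\end{lemma}

\begin{proof}
The points will depend on a small parameter $\dt>0$, and all limits are taken as $\dt\to0$. The symbols $f_k,\xi_k,b_k$ refer to the fan run. At any stage of the tilted slit algorithm, let $f$ be the inverse of its current map, and let $\xi$ be the point that $f$ sends to the tip. The computed set is a simple arc, so $f$ is continuous on $\overline\HH$. A step replaces $f$ by $f\circ S$, with $S$ as in (\ref{e:slit}).

To \emph{move to} a real number $x$ means to take $f(x+iy)$ as the next point, where $0<y<\dt$ is so small that this point is within $\dt$ of $f(x)$. Such a step is always defined. We call it \emph{idle} if $x=\xi$. In all the moves below, (\ref{e:slit}) shows that $S$ tends to the identity in $\HH$. So these moves do not change the limit of $f$.

We prove by induction on $k\ge1$ that, just after the point $z_{j_k}=\zeta_k$ has been used, there is a real number $m$ with
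\begin{equation}\label{e:inv}
f\to f_k\text{ locally uniformly in }\HH,\qquad\xi\to\xi_k,\qquad m\to b_k,\qquad f(m)\to\zeta_{k-1}.
\end{equation}
For $k=1$, make $j_1-1$ idle moves, then use $\zeta_1$, and let $m$ be the parameter $p$ of this last slit.

Assume (\ref{e:inv}) for some $k<M$. First make idle moves: $j_{k+1}-j_k-3$ of them if $k<N$, and $j_{k+1}-j_k-2$ if $k\ge N$. Each time, replace $m$ by $S^{-1}(m)$. Since $b_k<\xi_k$, (\ref{e:inv}) is preserved. The idle points tend to $\zeta_k$.

\emph{The step back.} Move to $m$. The new sample point tends to $\zeta_{k-1}$. For this slit, $x\to\xi_k$, $\al\to1$ and $W\to\xi_k-b_k$. By (\ref{e:points}), after the move we have
\[
\xi\to b_k,\qquad p\to b_k,\qquad q\to\xi_k,\qquad f(p)=f(q)\to\zeta_k,
\]
and $p<\xi$. Take $p$ as the new $m$.

\emph{The return, made only if $k<N$.} Move to $q$. The new sample point tends to $\zeta_k$. For this slit, $x\to b_k$, $\al\to0$ and $W\to\xi_k-b_k$, so afterwards $\xi\to\xi_k$. Replace $m$ by $S^{-1}(m)$. By (\ref{e:lip}), we still have $m\to b_k$ and $f(m)\to\zeta_k$.

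\emph{The step forward.} In both cases, $\xi$ now tends to the foot of the next slit of the fan run, and $m<\xi$. Since $\zeta_{k+1}\in f_k(\HH)$, the point $\zeta_{k+1}$ lies in $f(\HH)$ for small $\dt$, and $f^{-1}(\zeta_{k+1})\to f_k^{-1}(\zeta_{k+1})$. Use $\zeta_{k+1}$ as the next point. Its slit converges to the slit of the fan run, so afterwards $f\to f_{k+1}$ and $\xi\to\xi_{k+1}$. Replace $m$ by $S^{-1}(m)$. Then $f(m)\to\zeta_k$ and $m\to b_{k+1}$. The latter follows from the continuity of (\ref{e:slit}) in its parameters when $k<N$, and from (\ref{e:lip}) when $k\ge N$. This is (\ref{e:inv}) for $k+1$.

Statement (b) holds for small $\dt$. The fan hull is a finite union of arcs, so each of its points is a boundary point of $f_M(\HH)$. By (\ref{e:inv}) and the kernel theorem, each such point is a limit of points of the computed curves. This gives (a).
\end{proof}

We have to pass a simple curve through these points. The next lemma is well known; it goes back to Oxtoby and Ulam \cite{OU}.

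\begin{lemma}\label{l:thread}
Let $p_1,\dots,p_n\in\HH$ be distinct, let $q_1,\dots,q_n\in\HH$ be distinct, and suppose that $|p_j-q_j|<\e$. There is a homeomorphism of $\overline\HH$ that fixes $\RR$ pointwise, sends each $p_j$ to $q_j$, and moves no point by more than $\e$.
\end{lemma}

\begin{proof}
Perturb the linear motions to get smooth paths $c_j:[0,1]\to\HH$ from $p_j$ to $q_j$, of speed less than $\e$, with $c_i(t)\ne c_j(t)$ for $i\ne j$ and all $t$. Consider the time dependent vector field equal to $c_j'(t)$ at $c_j(t)$, cut off in small disjoint discs around these points. Take its flow at time $1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:generic}}

The distance by which the fan strays must not depend on the mesh. The next lemma provides this.

\begin{lemma}\label{l:uniform}
Let $\eta_*\in\X$. There are $R,\e_0>0$, $\theta\in(0,\pi/2)$, an open neighborhood $V$ of $\eta_*$, and an open set $Z$ whose closure is a compact subset of $\HH$ disjoint from all curves in $V$, with the following property. Let $\eta\in V$ and $\e<\e_0$, let $L_N$ be given by Proposition \ref{p:adapt} with $s=1/2$, and put $G=\tg_N-\tg_N(0^-)$. Then
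\begin{equation}\label{e:G}
|G|>R\ \text{ and }\ \arg G<\pi-\theta\ \text{ on }\eta(t_N,1],\qquad\arg G(\eta(1))>\theta,
\end{equation}
and $G^{-1}(R\,\Sigma_\theta)\subset Z$.
\end{lemma}

\begin{proof}
Let $g_*$ be the map of the slit $\eta_*[0,1/2]$, and let $G_*=g_*-g_*(0^-)$. The curve $G_*(\eta_*[1/2,1])$ starts at a positive real number and otherwise lies in $\HH$. Choose $R$ and $\theta$ so that it lies in $\{|u|>2R,\ \arg u<\pi-2\theta\}$ and ends at a point of argument larger than $2\theta$. Then $G_*^{-1}(R\,\Sigma_\theta)$ is a compact subset of $\HH\setminus\eta_*[0,1]$. Let $Z$ be a small neighborhood of it.

It suffices to prove the conclusions eventually along any sequence with $\eta\to\eta_*$ and $\e\to0$. Along such a sequence, $L_N\to\eta_*[0,1/2]$ in the Hausdorff metric. So $\tg_N\to g_*$ locally uniformly off this slit, and by reflection also at each real $x<0$. Since $0<\tg_N'\le1$ on the negative axis,
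\[
\tg_N(x)\le\tg_N(0^-)\le\tg_N(x)+|x|.
\]
Letting $x\uparrow0$ shows that $\tg_N(0^-)\to g_*(0^-)$. Hence $G\to G_*$ and $G^{-1}\to G_*^{-1}$ locally uniformly, and eventually $G^{-1}(R\,\Sigma_\theta)\subset Z$.

For fixed $r>0$, $G\circ\eta\to G_*\circ\eta_*$ uniformly on $[1/2+r,1]$. The arc $\eta(t_N,1/2+r]$ starts at the tip of $L_N$ and otherwise avoids $L_N$. By Lemma \ref{l:beurling}(b), its image under $G$ eventually has small diameter if $r$ is small. So $G(\eta(t_N,1])$ eventually lies in any given neighborhood of $G_*(\eta_*[1/2,1])$. This proves (\ref{e:G}).
\end{proof}

Fix $\eta_*$, with $V$ and $Z$ as in the lemma. Let $O_\nu$ be the set of $\eta\in V$ such that, for some $n\ge\nu$, the tilted slit algorithm is defined on the points $\eta(j/n)$ and its curve meets $Z$. This set is open. We show that it is dense in $V$.

Let $\eta\in V$ and $\e<\e_0$. Take $t_1,\dots,t_N$ from Proposition \ref{p:adapt} with $s=1/2$, and put $\zeta_k=\eta(t_k)$ for $k\le N$. Extend the partition by $t_N<t_{N+1}<\dots<t_M=1$, with gaps at most $\e$. For $k=N+1,\dots,M$ in turn, choose $\zeta_k$ within $\e$ of $\eta(t_k)$ and off the current hull of the fan run. This is possible because that hull is nowhere dense. By (\ref{e:G}), we can also arrange that the points $v_j=G(\zeta_{N+j})/R$ satisfy the hypotheses of Lemma \ref{l:fan}. The final fan hull then meets $G^{-1}(R\,\Sigma_\theta)$, and hence it meets $Z$.

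Choose $n\ge\max(\nu,1/\e)$ so large that the integers $j_k=\lfloor nt_k\rfloor$ have gaps at least $3$. Lemma \ref{l:imitate} gives points $z_1,\dots,z_n$ whose computed curve meets $Z$. They are distinct because the algorithm is defined on them, and
\[
|z_j-\eta(j/n)|<\e':=3\e+\osc(\eta;3\e).
\]
Let $\Psi$ be the homeomorphism of Lemma \ref{l:thread} that sends $\eta(j/n)$ to $z_j$ for all $j\ge1$. Then $\Psi\circ\eta\in\X$ is within $\e'$ of $\eta$, and it belongs to $O_\nu$ if $\e$ is small. So $O_\nu$ is dense.

For circular slits, insert before each $z_j$ a point $z_j'$ of the $j$-th computed arc, very close to $z_j$. The three points that determine each circular slit then lie on the corresponding tilted slit. So the circular algorithm on $z_1',z_1,\dots,z_n',z_n$ draws exactly the same curve. Applying Lemma \ref{l:thread} to these $2n$ points and the points $\eta(j/2n)$ proves density in this case too.

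By Baire's theorem, the conclusion of Theorem \ref{t:generic} holds on a residual subset of $V$, with the compact set $\overline Z$. Countably many such sets $V$ cover $\X$, and the theorem follows.\qed

\section{Applications}\label{s:app}

\subsection{Variants of the algorithm}

{\bf Variant 1.} A tilted slit whose angle lies in $[\theta,\pi-\theta]$ is contained in $Q_a(w_k)$ with $a=1/\sin\theta$. So Theorem \ref{t:box} gives an error bound that can be checked after the computation. If $\theta$ is the smallest angle between a slit and the real line during the run, the theorem holds with $\dt=\sqrt h/\sin\theta$, provided this is at most $1$. In particular, tilted slits can diverge only if some angles are $O(\sqrt h)$.

\medskip\noindent
{\bf Variant 2.} Fix $a\ge1$. At each step, use a tilted or geodesic slit if it lies in $Q_a(w_k)$, and a vertical slit otherwise. This algorithm is $a$-boxed, so it converges for every Loewner curve and every sequence of samples with mesh tending to $0$.

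\subsection{Speed of convergence for SLE$_\ka$}

{\bf Proof of Theorem \ref{t:vertical}.} Apply Theorem \ref{t:box} with $a=1$. If $h\to0$ and $t_k\to t$, each compact subset of $\HH\setminus K_t$ eventually lies outside $M_k$. By (ii) and the normalization at $\infty$, $\tg_k\to g_t$ locally uniformly there. This is Carath\'eodory convergence. Taking $\Delta=h^{1/4}$ in (iii) gives the statements about $\tl$. Finally, SLE$_\ka$ is almost surely a Loewner curve, by \cite{RS} for $\ka\ne8$ and by \cite{LSW} for $\ka=8$.\qed

\medskip
The estimates are deterministic, so the sample may depend on the curve in any way.

\begin{corollary}
Fix $\ka\ge0$, and let $\g$ be SLE$_\ka$ on $[0,1]$, driven by $\sqrt\ka B$. Almost surely there is $c<\infty$ such that, for every sample of mesh $h\le1/2$, the vertical slit algorithm satisfies
\[
\|\tl-\sqrt\ka B\|_{L^2[0,1]}\le c\,h^{1/8}\sqrt{\log(1/h)},\qquad
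\sup_{0\le t\le1}|\bar\la(t)-\sqrt\ka B_t|\le c\,h^{1/6}\sqrt{\log(1/h)}.
\]
Here $\bar\la(t)$ is the mean of $\tl$ over an interval in $[0,1]$ of length $h^{1/3}$ that contains $t$. Moreover, with $m=\lfloor h^{-1/4}\rfloor$, almost surely
\[
\sum_{j=1}^m\big(\bar\la(j/m)-\bar\la((j-1)/m)\big)^2\longrightarrow\ka\qquad\text{as }h\to0.
\]
\end{corollary}

\begin{proof}
By L\'evy's theorem, almost surely $\osc(B;\Delta)\le c\sqrt{\Delta\log(2/\Delta)}$ for all $\Delta\le1$. Use (iii) with $\Delta=h^{1/4}$ for the first bound and with $\Delta=h^{1/3}$ for the second. By the second bound, the square root of the sum differs from that of the corresponding sum for $\sqrt\ka B$ by $O(h^{1/24}\sqrt{\log(1/h)})$. The fourth central moment of the Brownian sum is $O(m^{-2})$, so it tends to $\ka$ almost surely by the Borel--Cantelli lemma.
\end{proof}

\subsection{Conformal mapping of Jordan domains}

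{\bf Proof of Theorem \ref{t:jordan}(a).} Choose $\eta$ as in Theorem \ref{t:generic} with $|\eta|<1$. After passing to subsequences, the curves computed with tilted slits contain points converging to some $\zeta\in\HH\setminus\eta[0,1]$. Those computed with circular slits contain points converging to some $\zeta'\in\HH\setminus\eta[0,1]$. Extend $\eta$ to a simple curve $\widehat\eta$ from $0$ to $\infty$ in $\HH$ that avoids $\zeta$, $\zeta'$ and $i$. For this, append the preimage under $g_{\eta(0,1]}$ of a suitable ray from the image of the tip.

The map $\psi(z)=i\sqrt{(z-1)/z}$ takes the complement of $[0,1]$ in the sphere onto $\HH$, with $\psi(\infty)=i$. So $\Gamma=[0,1]\cup\psi^{-1}(\widehat\eta)$ is a Jordan curve in $\mathbb C$. Start the sample at $0$ and divide $[0,1]$ into a large even number of equal parts. On these collinear points, both algorithms draw $[0,1]$ exactly. Continue with the points $\psi^{-1}(\eta(k/n))$. The algorithms then draw the preimages under $\psi$ of the curves in Theorem \ref{t:generic}.

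Complete the sample to a fine sample of $\Gamma$ in any way. Either the algorithm breaks down, or its output contains the curve drawn so far. In the second case the outputs accumulate at $\psi^{-1}(\zeta)$ or $\psi^{-1}(\zeta')$, which is not on $\Gamma$. So they do not converge to $\Gamma$. The side of $\Gamma$ containing that point is not the kernel of the computed domains, so the corresponding conformal maps do not converge to the true one.\qed

\medskip\noindent
{\bf Proof of Theorem \ref{t:jordan}(b).} Fix two points $z_0\ne z_*$ on $\Gamma$, and let $r>0$ be small. Let $\Gamma'$ be the closure of the component of $\Gamma\setminus\overline{B(z_0,r)}$ that contains $z_*$. Its endpoints $z_1$ and $z'$ are distinct points of $\partial B(z_0,r)$, and $\diam(\Gamma\setminus\Gamma')\to0$ as $r\to0$.

Let $\eta\in\X$ parametrize the image under (\ref{e:open}) of $\Gamma'$ followed by the first half of the segment $[z',z_0]$. Choose $s$ corresponding to a point of $\Gamma'$ just before $z'$, so that the subarc from it to $z'$ has diameter less than $r$. Apply Proposition \ref{p:adapt} with $\e$ very small in terms of $r$ and $s$. The points $z_0$ and $\varphi^{-1}(\eta(t_k))$, $0\le k\le N$, form a sample of $\Gamma$ whose mesh tends to $0$ with $r$.

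The arc computed from this sample lies as close as we wish to the simple arc $[z_0,z_1]\cup\varphi^{-1}(\eta[0,s])$. Between its endpoints, it does not meet the remaining part of $\Gamma'\cup[z',z_0]$. That part joins its tip to $z_0$ and has diameter at most $3r$. Send a point of the computed arc near $z_*$ to $\infty$ by a M\"obius map, and apply Lemma \ref{l:GH}. It follows that the closing geodesic has diameter $O(r)$.

So the computed Jordan curves converge to $\Gamma$ in the Hausdorff metric as $r\to0$. Fix one point inside $\Gamma$ and one outside. For either point $\zeta$, the function $\log(z-\zeta)$ has a single valued branch near the simple arc above. Hence, for small $r$ and $\e$, the computed curve has the same winding number about $\zeta$ as $\Gamma$ has. Its two sides therefore converge to those of $\Gamma$ in the sense of kernels, and the normalized conformal maps converge locally uniformly.\qed

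\end{document}
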